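\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Op}{\mathcal{P}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ch}{Ch}

\title{Shellability of monoids with a quadratic Gr\"obner basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine monoid is partially ordered by divisibility. We prove that all its
intervals are shellable whenever its toric ideal has an initial ideal generated
by quadrics. Peeva, Reiner and Sturmfels proved this under an additional
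hypothesis; in general only the homotopy Cohen--Macaulay property was known.
For a Gr\"obner basis of higher degree we prove shellability of a skeleton,
which strengthens a connectivity theorem of Hersh and Welker.

The proof rests on relative versions of Tancer's $A$-shellability and of his
edge falling property. The shellings are explicit and, in general, not
lexicographic.

It follows, for example, that all squarefree Veronese monoids have shellable
intervals. The same method shells the partition posets of basic set operads
with a quadratic Gr\"obner basis.
\end{abstract}

\section{Introduction}

This paper answers the following question: If the toric ideal of an affine
monoid has a quadratic Gr\"obner basis, must the intervals of the monoid be
shellable? We begin with the definitions and the history.

Let $\Lambda$ be a finitely generated submonoid of $\N^e$, with minimal
generators $a_1,\dots,a_n$. We write $y\le z$ if $z-y\in\Lambda$. The monoid is
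\emph{homogeneous} if its generators lie on an affine hyperplane missing the
origin. We do not assume this, and so shellability is understood in the nonpure
sense of Bj\"orner and Wachs~\cite{BW96}. For homogeneous monoids it is
ordinary shellability.

Let $\Bbbk$ be a field. The \emph{multidegree} of a monomial
$u=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ is $\mdeg u=\sum_i\alpha_ia_i$. The
\emph{toric ideal} $I_\Lambda\subseteq\Bbbk[x_1,\dots,x_n]$ is spanned by the
differences of monomials of equal multidegree, and the quotient by it is the
monoid ring $\Bbbk[\Lambda]$.

For homogeneous $\Lambda$, the ring $\Bbbk[\Lambda]$ is Koszul if and only if
all intervals of $\Lambda$ are Cohen--Macaulay over
$\Bbbk$~\cite[Corollary~2.2]{PRS}. Each side of this equivalence has a usual
certificate: a quadratic Gr\"obner basis for the ring, and a shelling for the
intervals. Peeva, Reiner and Sturmfels~\cite{PRS} turned the first certificate
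into the second for initial ideals \emph{supported by a poset}. This is a
transitivity condition on the quadratic monomials outside the initial ideal.
Hersh and Welker~\cite{HW} treated arbitrary quadratic Gr\"obner bases by
discrete Morse theory. They showed that the intervals are homotopy
Cohen--Macaulay, but their argument does not give a shelling. To our knowledge,
the question has remained open since these papers. We show that the answer is
yes, with no further hypothesis.

Fix a term order $\prec$. For $z\in\Lambda$, let $D(z)$ be the least integer
$D\ge2$ such that every minimal monomial generator $\mu$ of
$\ini_\prec(I_\Lambda)$ with $\mdeg\mu\le z$ has total degree at most $D$. A
maximal chain of $[0,z]$ adds generators $a_{i_1},\dots,a_{i_k}$ one after
another, and its \emph{content} is the monomial $x_{i_1}\cdots x_{i_k}$.

\begin{theorem}\label{t:main}
If $\ini_\prec(I_\Lambda)$ is generated by quadratic monomials, then every
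interval of $\Lambda$ is shellable.

More precisely, for any $\Lambda$, any $\prec$ and any $z\neq0$, the interval
$[0,z]$ has a shelling along which the contents weakly increase if and only if
$D(z)=2$.
\end{theorem}

The first statement follows from the second, because translation identifies
$[y,z]$ with $[0,z-y]$. Our proof also applies to Gr\"obner bases of any degree.

\begin{theorem}\label{t:skel}
Let $z\ne0$, let $d$ be the least length of a maximal chain of $[0,z]$, and let
\[
s=\left\lceil\frac{d-1}{D(z)-1}\right\rceil .
\]
Then the chains with at most $s$ elements in the open interval $(0,z)$ form a
pure shellable complex of dimension $s-1$.
\end{theorem}

In particular, the reduced homology of $(0,z)$ vanishes below dimension $s-1$.
This is the vanishing statement in the main theorem of Hersh and
Welker~\cite[Theorem~1.1]{HW}, a combinatorial form of a bound of Eisenbud,
Reeves and Totaro~\cite{ERT}.

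Our starting point is the method by which Tancer~\cite{T} shelled the pinched
Veronese posets. He adds atoms one at a time, keeps track of which atoms come
first in a shelling, and controls each addition by a local \emph{edge falling
property}. We run such an induction in the lattice of divisors of a single
monomial, relative to the chains already supplied by smaller monomials. In this
setting the edge falling property is a direct consequence of the Gr\"obner
basis being quadratic.

\heading{Examples.}
Many monoids are known to have quadratic Gr\"obner bases. From
\cite[Theorem~14.2 and Corollary~8.9]{St} and Theorem~\ref{t:main} we get the
following.

\begin{corollary}\label{c:ex}
All intervals are shellable in the monoid generated by either of the following
sets:
\begin{enumerate}[(i)]
\item the vectors in $\N^e$ with a prescribed coordinate sum and prescribed
upper bounds on the coordinates;
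\item the vectors $(p,1)$, where $p$ runs over the lattice points of a lattice
polytope with a regular unimodular flag triangulation.
\end{enumerate}
\end{corollary}

When all bounds equal $1$, item (i) gives the \emph{squarefree Veronese
monoids}. Their shellability was known for coordinate sum two~\cite{OHH,AHH}.
Item (ii) includes the lattice polygons with at least four lattice points on
the boundary~\cite{BGT} and the alcoved polytopes~\cite{LP}.

\heading{Operads.}
A parallel question arises for operads. Vallette~\cite{V} proved that a
quadratic basic set operad is Koszul if and only if the maximal intervals of
its partition posets are Cohen--Macaulay. Bellier-Mill\`es, Delcroix-Oger and
Hoffbeck~\cite{BDH} showed that suitably compatible CL-shellings of these
posets yield a Poincar\'e--Birkhoff--Witt basis, and that the converse fails.
If we ask only for a shelling, a quadratic Gr\"obner basis does suffice. The
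terms in the next theorem are defined in Section~\ref{s:operads}.

\begin{theorem}\label{t:operad}
Let $\Op$ be a basic set operad with a quadratic Gr\"obner basis. For every
finite set $X$ with $|X|\ge2$ and every $z\in\Op(X)$, the interval $[\hat0,z]$
of the partition poset $\Pi_\Op(X)$ is shellable.
\end{theorem}

\heading{Further related work.}
Sorting maximal chains by their content goes back to \cite{PRS,HW}. The
shellings in \cite{PRS} come from noncommutative Gr\"obner bases; see
Quinn~\cite{Q} for a similar relation in incidence algebras. Aramova, Herzog
and Hibi~\cite{AHH} characterized a recursive form of shellability of $\Lambda$
by colon ideals, and verified it for monomial algebras with straightening laws.

\heading{Structure.}
Section~\ref{s:method} states three criteria, and Section~\ref{s:proofs} proves
them. Section~\ref{s:prelim} collects what we need about monoids.
Theorems~\ref{t:main} and~\ref{t:skel} are proved in Section~\ref{s:main}, and
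Theorem~\ref{t:operad} in Section~\ref{s:operads}. Section~\ref{s:lex} makes
the shelling explicit and compares it with lexicographic shellings and
$A$-shellings. Section~\ref{s:operads} is independent of
Sections~\ref{s:prelim} and~\ref{s:main}.

\section{Method for shelling a poset piece by piece}\label{s:method}

\heading{Poset preliminaries.}
In this section all posets are finite and have a least element $\hat0$ and a
greatest element $\hat1\neq\hat0$. We write $\Ch(P)$ for the set of chains of
$P$ that contain $\hat0$ and $\hat1$. Deleting these two elements identifies
$\Ch(P)$ with a simplicial complex. A \emph{step} of a chain is a pair $(x,y)$
of consecutive elements. In a graded poset its \emph{height} is $\rk y-\rk x$.

A \emph{shelling} of a simplicial complex is a linear order of its facets with
the following property~\cite{BW96}.
\begin{itemize}
\item[(Sh)] Whenever $c'$ precedes $c$, there are a facet $c^*$ preceding $c$
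and a vertex $q\in c$ with $c\cap c'\subseteq c\cap c^*=c\setminus\{q\}$.
\end{itemize}
A shelling of $P$ is a shelling of $\Ch(P)$.

\heading{Layerings.}
We need a version of shellings for families that are not simplicial complexes.
A \emph{layering} of a finite family $K$ of finite sets is an ordered partition
of $K$ into \emph{layers} of the form
\[
[R_i,G_i]=\{f\colon R_i\subseteq f\subseteq G_i\},\qquad R_i\subseteq G_i,
\]
such that for $f\subseteq f'$ in $K$, the layer of $f$ is not later than the
layer of $f'$. The sets $G_i$ are the \emph{tops}. This is the familiar
description of a shelling by restriction sets~\cite{BW96}, except that the tops
need not be facets; compare also the prime filtrations of Dress~\cite{Dr}. The
next lemma is standard, and we include a proof for completeness.

\begin{lemma}\label{l:layer}
Let $\Delta$ be a simplicial complex with a layering.
\begin{enumerate}[(i)]
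\item If every top is a facet, then the tops, in their order, form a shelling.
\item If every top has at least $s$ vertices, then the faces with at most $s$
vertices form a pure shellable complex of dimension $s-1$.
\end{enumerate}
\end{lemma}

\heading{Standard chains.}
Let $L$ be a poset in which some pairs $(x,y)$ with $x<y$ are declared
\emph{standard}. We always require this to be hereditary: if $(x,y)$ is
standard and $x\le x'<y'\le y$, then $(x',y')$ is standard. A chain is
\emph{standard} if all its steps are. In the applications, the standard chains
will be the chains that have not appeared at an earlier stage.

For $x<\hat1$, let $K(x)$ be the set of standard chains
$x=x_0<x_1<\dots<x_k=\hat1$. We call $x_1$ the \emph{second element} of such a
chain. For a set $A$ of elements strictly above $x$, put
\[
K(x)\hull A=\{f\in K(x)\colon \text{the second element of $f$ is $\ge a$ for
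some $a\in A$}\}.
\]
An \emph{$A$-layering} of $K(x)$ is a layering in which $K(x)\hull A$ is the
union of an initial segment of the layers. This is our substitute for an
$A$-shelling.

\heading{Edge falling property.}
Let $L$ be graded and let $h\ge1$. We say that $L$ has the
\emph{$h$-falling property} if the following holds. Whenever $(x,q)$ and
$(q,p)$ are standard and $(x,p)$ is not, there is $p'$ such that
\[
q<p'\le p,\qquad \rk p'\le\rk q+h,\qquad (x,p')\text{ is not standard}.
\]
For $h=1$, the step $(q,p)$ that leaves the standard region above $x$ can thus
be lowered to an edge $(q,p')$ that still leaves it.

\heading{The criteria.}
The first criterion adds one element to $A$. Fix $x$, $A$ and an element
$a^+>x$. Put $A^+=A\cup\{a^+\}$ and
\begin{equation}\label{e:Q}
Q=\{q\ge a^+\colon (x,q)\text{ is standard, and }q\not\ge a\text{ for all }
a\in A\}.
\end{equation}
The set $Q$ is closed downwards in $[a^+,\hat1]$. A chain of $K(x)$ lies in
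$K(x)\hull{A^+}\setminus K(x)\hull A$ if and only if its second element lies
in~$Q$.

\begin{theorem}[Criterion I]\label{t:I}
Assume that $a^+\in Q$ and $a^+\ne\hat1$, and that we are given
\begin{enumerate}[(i)]
\item a layering of $K(x)\hull A$; and
\item a layering of $K(a^+)$ in which the chains with second element outside
$Q$ are the union of an initial segment of the layers.
\end{enumerate}
Then the layering in (i) can be continued to a layering of $K(x)\hull{A^+}$.
The new tops are the chains $\{x\}\cup G$, where $G$ runs in order through the
tops in (ii).
\end{theorem}

The second criterion results from iterating the first. Recall that a lattice is
\emph{semimodular} if it is graded and
$\rk(a\vee b)+\rk(a\wedge b)\le\rk a+\rk b$ for all $a,b$. Distributive
lattices are semimodular.

\begin{theorem}[Criterion II]\label{t:II}
Let $L$ be a semimodular lattice with the $h$-falling property. Then $K(\hat0)$
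has a layering such that in every top the first step has height $1$ and all
steps have height at most $h$.
\end{theorem}

The third criterion assembles a poset $P$ from such lattices. A \emph{piece} of
$P$ is a poset $L$ with standard pairs, together with a map
$\varphi\colon L\to P$ that preserves $\hat0$, $\hat1$ and cover relations. The
map is injective on each chain, but it need not be injective on $L$. Given
pieces $(L_1,\varphi_1),\dots,(L_t,\varphi_t)$, a \emph{lift} of $f\in\Ch(P)$
is a pair $(i,g)$ with $g\in\Ch(L_i)$ and $\varphi_i(g)=f$. The lift is
\emph{standard} if $g$ is.

\begin{theorem}[Criterion III]\label{t:III}
Assume that
\begin{enumerate}[(i)]
\item every $f\in\Ch(P)$ has exactly one standard lift, and all its other lifts
lie in strictly later pieces; and
\item for each $i$, the standard chains in $\Ch(L_i)$ have a layering.
\end{enumerate}
Then the images of the layers, listed piece by piece, form a layering of
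$\Ch(P)$.
\end{theorem}

\heading{Relation to earlier criteria.}
Criterion~I is a relative form of Tancer's second
criterion~\cite[Theorem~2.2]{T}, in which $a^+$ need not be an atom. His edge
falling property moves an edge entering the filter generated by the earlier
atoms down by one level. Our $1$-falling property is modelled on the outcome of
iterating this, for the filter of those $p$ for which $(x,p)$ is not standard.

If all pairs are standard and $h=1$, the proof of Criterion~II reduces to the
argument of Bj\"orner and Wachs~\cite{BW83} that every atom ordering of a
semimodular lattice is recursive. The algebraic counterpart of the induction is
the use of colon ideals with generators of bounded degree, as
in~\cite{ERT,CDR}.

\section{Proofs of the criteria}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:layer}}

(i) Every facet is the top of its layer, so the tops list each facet once. Let
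$i<j$. Then $R_j\not\subseteq G_i$, since otherwise the layer of $R_j$ would
not be later than that of $G_i$. Choose $q\in R_j\setminus G_i$. The face
$G_j\setminus\{q\}$ does not contain $R_j$, so it lies in a layer with index
$k<j$. As $G_j\not\subseteq G_k$, we get
$G_i\cap G_j\subseteq G_j\setminus\{q\}=G_k\cap G_j$. This is (Sh).

(ii) If a layer $[R,G]$ satisfies $|R|\le s<|G|$, choose $q\in G\setminus R$
and replace the layer by $[R,G\setminus\{q\}]$ followed by $[R\cup\{q\},G]$.
The result is again a layering, and its tops still have at least $s$ vertices.
The number of layers grows, so the process ends. At that point every layer has
$|G|=s$ or $|R|>s$. The layers of the first kind form a layering of the complex
of faces with at most $s$ vertices, and (i) applies.\qed

\subsection{Proof of Theorem~\ref{t:I}}

Let $N$ be the set of chains of $K(x)$ with second element in $Q$. Passing to a
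subchain within $K(x)$ can only raise the second element. Hence no chain of $N$
is contained in a chain of $K(x)\hull A$. It therefore suffices to find a
layering of $N$ and to append it to the given one.

For $f\in N$ put
\[
\pi(f)=(f\setminus\{x\})\cup\{a^+\}.
\]
Let $q$ be the second element of $f$. If $q>a^+$, then $(a^+,q)$ is standard
because $(x,q)$ is. So $\pi$ maps $N$ to $K(a^+)$, and it preserves inclusion.

Let $g\in K(a^+)$. Its only possible preimages are $\{x\}\cup g$ and
$\{x\}\cup(g\setminus\{a^+\})$. The first always belongs to $N$, since
$a^+\in Q$. The second belongs to $N$ if and only if the second element of $g$
lies in $Q$.

Now let $[R,G]$ be a layer of $K(a^+)$. Note that $a^+\in R$. If this layer
belongs to the initial segment in (ii), its preimage is
\[
[\{x\}\cup R,\ \{x\}\cup G].
\]
Otherwise its preimage is
\[
[\{x\}\cup(R\setminus\{a^+\}),\ \{x\}\cup G].
\]
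These preimages partition $N$. Since $\pi$ preserves inclusion, they form a
layering in the inherited order.\qed

\subsection{Proof of Theorem~\ref{t:II}}

We prove the following stronger assertion for all $x<\hat1$, by downward
induction on $\rk x$.
\begin{itemize}
\item[$(\mathbf A_x)$] Let $B$ be any set of elements $b>x$ with
$\rk b\le\rk x+h$. Then $K(x)$ has a $B$-layering in which all steps of all
tops have height at most $h$, and the second element of each top belongs to $B$
or covers $x$.
\end{itemize}
The theorem is the case $x=\hat0$, $B=\emptyset$.

Form a list $b_1,\dots,b_r$ consisting of the elements of $B$, in any order,
followed by the remaining elements that cover $x$, in any order. Put
$B_k=\{b_1,\dots,b_k\}$. Then $K(x)\hull{B_0}$ is empty and
$K(x)\hull{B_r}=K(x)$. We build layerings of $K(x)\hull{B_k}$ for
$k=0,\dots,r$, each continuing the previous one. Since $B$ is one of the sets
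$B_k$, the last of them is a $B$-layering.

Let $k\ge1$, let $A=B_{k-1}$ and $a^+=b_k$, and define $Q$ by \eqref{e:Q}. If
$Q$ is empty, there is nothing to add. Otherwise $a^+\in Q$. If $a^+=\hat1$,
the only new chain is $\{x,\hat1\}$, and we add it as a layer of its own. So
assume that $a^+<\hat1$, and put
\[
A(a^+)=\{p>a^+\colon p\notin Q,\ \rk p\le\rk a^++h\}.
\]

\begin{claim}\label{c:gen}
Let $(a^+,p)$ be standard. Then $p\notin Q$ if and only if $p\ge p'$ for some
$p'\in A(a^+)$.
\end{claim}

\begin{proof}
If such $p'$ exists, then $p\notin Q$ because $Q$ is closed downwards.
Conversely, let $p\notin Q$. There are two cases.
\begin{enumerate}
\item $p\ge a$ for some $a\in A$.

Put $p'=a\vee a^+$. Then $p'\le p$ and $p'\notin Q$, so $p'>a^+$. Since
$a\wedge a^+\ge x$, semimodularity gives
$\rk p'-\rk a^+\le\rk a-\rk x\le h$. Hence $p'\in A(a^+)$.

\item $(x,p)$ is not standard.

The pair $(x,a^+)$ is standard because $a^+\in Q$. The $h$-falling property
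with $q=a^+$ gives $p'$ such that $a^+<p'\le p$, $\rk p'\le\rk a^++h$, and
$(x,p')$ is not standard. Again $p'\in A(a^+)$.\qedhere
\end{enumerate}
\end{proof}

By the claim, $K(a^+)\hull{A(a^+)}$ consists exactly of the chains of $K(a^+)$
with second element outside $Q$. Thus $(\mathbf A_{a^+})$, applied to the set
$A(a^+)$, supplies condition (ii) of Criterion~I. That criterion continues our
layering to $K(x)\hull{B_k}$. Each new top consists of the step $(x,b_k)$,
which has height at most $h$, followed by a top of $K(a^+)$. This proves
$(\mathbf A_x)$.\qed

\subsection{Proof of Theorem~\ref{t:III}}

The map $\varphi_i$ is injective on each top $G$. So it sends the layer $[R,G]$
bijectively onto $[\varphi_i(R),\varphi_i(G)]$. These images partition
$\Ch(P)$, because each chain has exactly one standard lift.

Let $f\subseteq f'$ be chains in $\Ch(P)$, and let $(i,g')$ be the standard
lift of $f'$. There is a subchain $g\subseteq g'$ such that $(i,g)$ is a lift
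of $f$. If $g$ is standard, then its layer in $L_i$ is not later than that of
$g'$. If $g$ is not standard, then the standard lift of $f$ lies in an earlier
piece. In both cases the layer of $f$ is not later than the layer of $f'$.\qed

\section{Preliminaries on monoid posets}\label{s:prelim}

We return to the monoid $\Lambda$ and the term order $\prec$. Since
$a_1,\dots,a_n$ are the minimal generators, $y'$ covers $y$ if and only if
$y'-y$ is one of them. Each multidegree is attained by only finitely many
monomials, and $x_i$ is the only monomial of multidegree $a_i$.

\heading{Standard monomials.}
A monomial is \emph{standard} if it does not lie in $\ini_\prec(I_\Lambda)$.
The ideal $I_\Lambda$ is spanned by differences of monomials of equal
multidegree. Hence a monomial is standard if and only if it is the least
monomial of its multidegree. In particular, each multidegree has exactly one
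standard monomial, and the variables are standard. Divisors of standard
monomials are standard.

\heading{The pieces.}
Fix $z\ne0$. For a monomial $m$ of multidegree $z$, let $L_m$ be the set of
monomials dividing $m$, ordered by divisibility. This is a product of chains,
hence a distributive lattice, and it is ranked by total degree. We declare a
pair $(u,v)$ standard if the monomial $v/u$ is standard. This is hereditary.
With the map $\mdeg\colon L_m\to[0,z]$, the lattice $L_m$ is a piece of
$[0,z]$. We list these pieces in increasing order of~$m$.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:skel}}\label{s:main}

\subsection{Applying the criteria}

We need two lemmas, which are proved in the next subsection.

\begin{lemma}\label{l:lift}
The pieces $L_m$ satisfy condition (i) of Criterion~III.
\end{lemma}

\begin{lemma}\label{l:fall}
Every $L_m$ has the $h$-falling property for $h=D(z)-1$.
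\end{lemma}

By Lemma~\ref{l:fall}, Criterion~II gives a layering of the standard chains of
each $L_m$. By Lemma~\ref{l:lift}, Criterion~III combines these into a layering
of $\Ch([0,z])$.

Consider a top in $L_m$ with $k$ elements besides $\hat0$ and $\hat1$. Its
first step has height $1$, and its other $k$ steps have height at most
$D(z)-1$. The rank of $L_m$ is at least $d$, so
\[
d\le1+k\,(D(z)-1).
\]
Thus $k\ge s$, and Lemma~\ref{l:layer}(ii) proves Theorem~\ref{t:skel}.

Now let $D(z)=2$. Then every top in $L_m$ is a maximal chain of $L_m$. Its
image is a maximal chain of $[0,z]$ with content $m$. By
Lemma~\ref{l:layer}(i), these images form a shelling, and their contents weakly
increase. This proves the `if' part of Theorem~\ref{t:main}.

\subsection{Proofs of Lemmas~\ref{l:lift} and~\ref{l:fall}}

\begin{proof}[Proof of Lemma~\ref{l:lift}]
Let $f$ be the chain $0=y_0<y_1<\dots<y_k=z$. Its lifts correspond bijectively
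to the sequences of monomials $(m_1,\dots,m_k)$ with $\mdeg m_j=y_j-y_{j-1}$.
Such a sequence gives the chain $1,\ m_1,\ m_1m_2,\ \dots,\ m$ in the piece
$L_m$, where $m=m_1\cdots m_k$.

The lift is standard if and only if every $m_j$ is standard. So there is
exactly one standard lift, say $(m_1,\dots,m_k)$. Any other lift
$(m'_1,\dots,m'_k)$ satisfies $m'_j\succeq m_j$ for all $j$, with at least one
strict inequality. As $\prec$ is a term order,
$m'_1\cdots m'_k\succ m_1\cdots m_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fall}]
Let $u<q<p$ in $L_m$, where $q/u$ and $p/q$ are standard and $p/u$ is not.
Choose a minimal generator $\mu$ of $\ini_\prec(I_\Lambda)$ that divides $p/u$.
It divides $m$, so $\mdeg\mu\le z$ and $\deg\mu\le D(z)$.

Write $\mu=\mu_1\mu_2$, where $\mu_1$ divides $q/u$ and $\mu_2$ divides $p/q$.
Neither factor equals $1$, since $\mu$ divides no standard monomial. Hence
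$1\le\deg\mu_2\le D(z)-1$. Put $p'=q\mu_2$. Then $q<p'\le p$ and
$\rk p'\le\rk q+D(z)-1$. Finally, $p'/u$ is divisible by $\mu$, so $(u,p')$ is
not standard.
\end{proof}

\subsection{The converse}

It remains to prove the `only if' part of Theorem~\ref{t:main}. Suppose that
$[0,z]$ has a shelling with weakly increasing contents. Suppose also that $\mu$
is a minimal generator of $\ini_\prec(I_\Lambda)$ with $\deg\mu\ge3$ and
$y:=\mdeg\mu\le z$.

Fix a maximal chain of $[y,z]$. By (Sh), the maximal chains of $[0,z]$ that
contain it induce a shelling of $[0,y]$. The contents still weakly increase
along this shelling. Let $c$ be its first chain with content $\mu$. Since $\mu$
is not standard, some chain precedes $c$. By (Sh), there is an earlier chain
$c^*$ containing $c\setminus\{q\}$ for some $q\in c\setminus\{0,y\}$.

The two steps of $c$ at $q$ contribute a factor $x_ix_j$ to $\mu$. The content
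of $c^*$ arises from $\mu$ by replacing this factor with a monomial of the same
multidegree. But $x_ix_j$ is a proper divisor of $\mu$, so it is standard.
Hence the content of $c^*$ is at least $\mu$. As $c^*$ precedes $c$, its content
equals $\mu$, which contradicts the choice of $c$. This completes the proof of
Theorem~\ref{t:main}.\qed

\section{Proof of Theorem~\ref{t:operad}}\label{s:operads}

\subsection{Operads and their partition posets}

A \emph{set operad} $\Op$ assigns to each nonempty finite set $X$ a finite set
$\Op(X)$ of operations, compatibly with bijections. For a partition $\sigma$ of
$X$, an operation $\theta\in\Op(\sigma)$ and operations $\nu_B\in\Op(B)$ for
$B\in\sigma$, there is a composition $\theta\circ(\nu_B)\in\Op(X)$. Composition
is associative and unital, and we assume that the unit is the only operation
with one input. The operad is \emph{basic} if
$\theta\mapsto\theta\circ(\nu_B)$ is injective for every fixed family $(\nu_B)$.
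A \emph{generator} is an operation with at least two inputs that is not a
composition involving two or more non-unit operations.

An element of the \emph{partition poset} $\Pi_\Op(X)$ is a partition of $X$
with an operation $\nu_B\in\Op(B)$ on each block $B$; see~\cite{V}. We have
$y'\le y$ if each block $C$ of $y$ is a union of blocks $B$ of $y'$, and its
operation has the form $\theta_C\circ(\nu_B)_{B\subseteq C}$, where the $\nu_B$
are the operations of $y'$. Since $\Op$ is basic, the operations $\theta_C$ are
determined by $y'$ and $y$. Consequently, $y$ covers $y'$ if and only if one
$\theta_C$ is a generator and the others are units. The element $\hat0$ is the
partition into singletons, and $z\in\Op(X)$ is regarded as a partition with one
block.

\heading{Tree monomials.}
Order $X$ linearly. A \emph{tree monomial} on $X$ is a rooted tree with leaf
set $X$ in which each internal vertex carries a generator whose inputs are the
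children of that vertex. Composing these generators gives the \emph{value} of
the tree monomial in $\Op(X)$. A nonempty connected set $U$ of internal
vertices determines a smaller tree monomial, called a \emph{divisor}. Its
leaves are the children of vertices of $U$ that lie outside $U$. They are
ordered by the least elements of $X$ below them.

An \emph{admissible order} is a linear order of the tree monomials on each
linearly ordered set, invariant under order-preserving relabelling, with the
following property: replacing a divisor by a smaller tree monomial on the same
leaves makes the whole tree monomial smaller. A tree monomial is
\emph{standard} if it is the least one with its value. Divisors of standard
tree monomials are therefore standard.

We say that $\Op$ has a \emph{quadratic Gr\"obner basis} if, for some
admissible order, every nonstandard tree monomial has a nonstandard divisor
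with two internal vertices. This is the notion of Dotsenko and
Khoroshkin~\cite{DK} for the linear span of $\Op$, presented on the generators
above. The standard tree monomials then form a Poincar\'e--Birkhoff--Witt
basis~\cite{Ho}.

\subsection{Applying the criteria}

Let $P$ be the dual of $[\hat0,z]$. It has the same chains as $[\hat0,z]$, so
it is enough to shell $P$.

Let $T$ be a tree monomial with value $z$. Let $L_T$ consist of the sets of
internal vertices of $T$ that are closed under taking parents, ordered by
inclusion. This is a distributive lattice ranked by cardinality. Deleting a set
$U\in L_T$ from $T$ leaves a forest. The leaf sets and values of its trees form
an element $\varphi_T(U)\in P$. The map $\varphi_T$ preserves the least and
greatest elements and the cover relations.

We call a pair $(U,V)$ in $L_T$ standard if every connected component of
$V\setminus U$ is a standard divisor. This is hereditary, so $L_T$ is a piece
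of $P$. We list the pieces in increasing order of $T$.

We first check condition (i) of Criterion~III. Let
$z=y_0>y_1>\dots>y_k=\hat0$ be a chain in $\Pi_\Op(X)$. Each of its steps
determines operations $\theta_C$. In a lift $U_0\subset\dots\subset U_k$, the
components of $U_j\setminus U_{j-1}$ are tree monomials whose values are the
non-unit operations $\theta_C$ of the $j$th step. Conversely, choose a tree
monomial with value $\theta_C$ for each non-unit $\theta_C$ of each step.
Grafting these together gives a tree monomial $T$ and a lift in $L_T$. The two
constructions are mutually inverse. Hence there is exactly one standard lift.
Any other lift is turned into it by replacing its nonstandard components one at
a time, and each replacement makes $T$ smaller.

Next we check the $1$-falling property. Let $U\subset W\subset V$ in $L_T$,
where $(U,W)$ and $(W,V)$ are standard and $(U,V)$ is not. Since the Gr\"obner
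basis is quadratic, $V\setminus U$ contains a nonstandard divisor consisting of
a vertex $v$ and its parent $w$. This divisor lies neither in $W\setminus U$
nor in $V\setminus W$. As $W$ is closed under taking parents, we must have
$w\in W\setminus U$ and $v\in V\setminus W$. Then $V'=W\cup\{v\}$ belongs to
$L_T$, it covers $W$ and is contained in $V$, and $(U,V')$ is not standard.

Criteria~II and~III now give a layering of $\Ch(P)$ whose tops are maximal
chains. Lemma~\ref{l:layer}(i) finishes the proof of
Theorem~\ref{t:operad}.\qed

\section{Comparison with lexicographic shellings and $A$-shellings}\label{s:lex}

In this section $\ini_\prec(I_\Lambda)$ is generated by quadrics. We write
maximal chains of $[0,z]$ as words in the letters $1,\dots,n$.

\subsection{The shelling made explicit}

Consider the proof of Criterion~II for $L_m$ and $h=1$. Suppose that $a^+$ is
obtained from $x$ by multiplying by $x_i$. An element $a^+x_j$ of $L_m$ lies in
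$A(a^+)$ if and only if the letter $j$ was listed before $i$ at $x$, or $x_ix_j$
is not standard. So one of the shellings given by the proof is the following.

Attach to each word $w$ a linear order $<_w$ of the letters. For the empty word
take $1<\dots<n$. To obtain $<_{wi}$ from $<_w$, move to the front all letters
$j$ such that $j<_wi$ or $x_ix_j\in\ini_\prec(I_\Lambda)$, keeping their
relative order. Now compare two maximal chains first by content. If the
contents agree, let $w$ be the longest common prefix of the two words, and
compare the next letters by $<_w$.

\heading{An example.}
Let $\Lambda$ have five generators and the single relation $a_1+a_3=a_4+a_5$,
with initial monomial $x_1x_3$. Let $z=a_1+a_2+a_3$. The six chains with
content $x_2x_4x_5$ come first. They are followed by
\[
132,\quad123,\quad213,\quad231,\quad312,\quad321.
\]
The usual lexicographic order would start this list with $123$. That chain
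meets the earlier ones only in $0$ and $z$, which violates (Sh). Moving the
letter $3$ to the front after the letter $1$ avoids the problem.

In a CL-shelling, the chains through a given atom are consecutive. Here the
chains through $a_2$ are not, so our shelling is not a CL-shelling. We do not
know whether the intervals in Theorem~\ref{t:main} always admit some other
shelling that is a CL-shelling.

\subsection{Reverse lexicographic orders give $A$-shellings}

Let $A$ be the set of atoms of a poset, linearly ordered. Following~\cite{T},
an \emph{$A$-shelling} is a shelling that lists the maximal chains in the order
of their atoms. A different choice of pieces gives such shellings for reverse
lexicographic term orders.

\begin{proposition}\label{p:revlex}
Let $\Lambda$ be homogeneous, and let $\prec$ be the graded reverse
lexicographic order with $x_1\prec\dots\prec x_n$. If $\ini_\prec(I_\Lambda)$
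is generated by quadrics, then every interval $[0,z]$ with $z\ne0$ has an
$A$-shelling for the order of its atoms inherited from $a_1,\dots,a_n$.
\end{proposition}

\begin{proof}
For $y\ne0$, let $i(y)$ be the least $i$ with $a_i\le y$. All monomials of
multidegree $y$ have the same total degree. Some of them contain $x_{i(y)}$,
and none contains a variable with smaller index. By the definition of $\prec$,
the standard one contains $x_{i(y)}$.

We take one piece for each pair $(i,m)$, where $m$ is a monomial of multidegree
$z$ divisible by $x_i$. It is the sublattice of $L_m$ formed by $1$ and the
multiples of $x_i$, which is distributive and ranked by total degree. We call a
pair $(u,v)$ in it standard if $v/u$ is a standard monomial and, in case $u=1$,
the monomial $v$ contains no $x_j$ with $j<i$. This is hereditary. We order the
pieces first by $i$ and then by $m$.

A lift of $0<y_1<\dots<y_k=z$ is now a sequence $(m_1,\dots,m_k)$ as in the
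proof of Lemma~\ref{l:lift}, together with an index $i$ such that $x_i$ divides
$m_1$. It is standard if and only if all $m_j$ are standard and $i=i(y_1)$.
Every other lift has a larger $i$, or the same $i$ and a larger product. So
condition (i) of Criterion~III holds.

For the $1$-falling property, let $(u,q)$ and $(q,p)$ be standard and let
$(u,p)$ be nonstandard. If the monomial $p/u$ is not standard, the proof of
Lemma~\ref{l:fall} applies unchanged. Otherwise $u=1$ and $p$ contains some
$x_j$ with $j<i$. This variable does not divide $q$, so we can take $p'=qx_j$.

Criteria~II and~III and Lemma~\ref{l:layer}(i) give a shelling. The maximal
chains coming from the piece $(i,m)$ all pass through $a_i$, so it is an
$A$-shelling.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} A.~Aramova, J.~Herzog and T.~Hibi.
Shellability of semigroup rings.
\emph{Nagoya Math. J.} 168 (2002), 65--84.

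\bibitem{BDH} J.~Bellier-Mill\`es, B.~Delcroix-Oger and E.~Hoffbeck.
Operads with compatible CL-shellable partition posets admit a
Poincar\'e--Birkhoff--Witt basis.
\emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{BW83} A.~Bj\"orner and M.~Wachs.
On lexicographically shellable posets.
\emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{BW96} A.~Bj\"orner and M.~Wachs.
Shellable nonpure complexes and posets I.
\emph{Trans. Amer. Math. Soc.} 348 (1996), 1299--1327.

\bibitem{BGT} W.~Bruns, J.~Gubeladze and N.~V.~Trung.
Normal polytopes, triangulations, and Koszul algebras.
\emph{J. Reine Angew. Math.} 485 (1997), 123--160.

\bibitem{CDR} A.~Conca, E.~De~Negri and M.~E.~Rossi.
On the rate of points in projective spaces.
\emph{Israel J. Math.} 124 (2001), 253--265.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin.
Gr\"obner bases for operads.
\emph{Duke Math. J.} 153 (2010), 363--396.

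\bibitem{Dr} A.~Dress.
A new algebraic criterion for shellability.
\emph{Beitr\"age Algebra Geom.} 34 (1993), 45--55.

\bibitem{ERT} D.~Eisenbud, A.~Reeves and B.~Totaro.
Initial ideals, Veronese subrings, and rates of algebras.
\emph{Adv. Math.} 109 (1994), 168--187.

\bibitem{HW} P.~Hersh and V.~Welker.
Gr\"obner basis degree bounds on
$\mathrm{Tor}^{k[\Lambda]}_\bullet(k,k)_\bullet$ and discrete Morse theory for
posets. arXiv:math/0312505.

\bibitem{Ho} E.~Hoffbeck.
A Poincar\'e--Birkhoff--Witt criterion for Koszul operads.
\emph{Manuscripta Math.} 131 (2010), 87--110.

\bibitem{LP} T.~Lam and A.~Postnikov.
Alcoved polytopes I.
\emph{Discrete Comput. Geom.} 38 (2007), 453--478.

\bibitem{OHH} H.~Ohsugi, J.~Herzog and T.~Hibi.
Combinatorial pure subrings.
\emph{Osaka J. Math.} 37 (2000), 745--757.

\bibitem{PRS} I.~Peeva, V.~Reiner and B.~Sturmfels.
How to shell a monoid.
\emph{Math. Ann.} 310 (1998), 379--393.

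\bibitem{Q} D.~Quinn.
The incidence algebra of posets and acyclic categories.
\emph{Kyushu J. Math.} 67 (2013), 117--127.

\bibitem{St} B.~Sturmfels.
\emph{Gr\"obner Bases and Convex Polytopes}.
University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{T} M.~Tancer.
Shellability of the higher pinched Veronese posets.
arXiv:1305.3159.

\bibitem{V} B.~Vallette.
Homology of generalized partition posets.
\emph{J. Pure Appl. Algebra} 208 (2007), 699--725.

\end{thebibliography}

\end{document}
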